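\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\fm{\mathfrak{m}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Global solutions for a 2D quadratic NLS]
{Global solutions and scattering for a 2D quadratic non-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that small localized solutions of
$$iu_t+\Delta u=u^2,\qquad x\in\R^2,$$
are global and scatter whenever a holomorphic functional of the data avoids a thin cusp around the negative real axis. To first order this functional is a multiple of the integral of the data. For any given profile, only finitely many phases are excluded as the amplitude tends to zero. The best earlier result \cite{Li} gives existence up to time $\exp(c/\e)$ for data of size $\e$.
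\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the long time behavior of small solutions of
\begin{equation}\label{E}
\begin{cases}
iu_t+\Delta u=\lambda u^2+\mu\bar u^2, & t\ge0,\ x\in\R^2,\\
u(0)=u_0\in\Sigma,
\end{cases}
\end{equation}
where $\lambda,\mu\in\C$ and $\Sigma$ is the space with norm $\|f\|_\Sigma=\|f\|_{H^2}+\|(1+|x|^2)f\|_{L^2}$.

The problem is critical in two related ways. Free waves decay like $1/t$, which just fails to be integrable. Also, the scaling of the equation preserves the $L^1$ norm, and with it the functional
$$\ell(f)=\frac1{8\pi}\int_{\R^2}f\,dx .$$
One therefore expects the nonlinearity to act on the zero frequency by a comparable amount on every dyadic time interval.

In three dimensions the decay is faster, and small localized solutions are global and scatter \cite{HN0,GMS1}. In two dimensions the following is known:
\begin{itemize}
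\item small solutions are global if the quadratic terms carry a derivative, at least at low frequencies, see \cite{De,GMS2};
\item small solutions scatter for a class of nonlinearities without gauge invariance whose degree is strictly larger than two, see \cite{KMM};
\item for \eqref{E} one can construct solutions with suitable prescribed final states, see \cite{MTT,ST,HNST}, whereas for $|u|^2$ there are no non-trivial scattering states, see \cite{STs};
\item for \eqref{E} with data of size $\e$ in $\Sigma$, the solution exists and decays like $\e/t$ up to time $\exp(c/\e)$, see Liu \cite{Li}.
\end{itemize}
To our knowledge, global existence for \eqref{E} was not known on any open set of data. For the analogous cubic equations in one dimension, Hayashi and Naumkin \cite{HN1,HN2} obtained global solutions for suitable small data, and discovered an additional logarithmic decay in the region $|x|\le\sqrt t$.

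Our main result concerns the equation
\begin{equation}\label{EE}
iu_t+\Delta u=u^2,\qquad u(0)=u_0\in\Sigma .
\end{equation}

\begin{thm}\label{main}
There are constants $\e_0,K>0$ and a holomorphic function $\fm$ on the ball $\{\|u_0\|_\Sigma<\e_0\}$, with $\fm(u_0)=\ell(u_0)+O(\|u_0\|_\Sigma^2)$, such that the following holds. Suppose that $\fm=\fm(u_0)$ is zero or satisfies
\begin{equation}\label{cusp}
\dist\big(\fm,(-\infty,0]\big)\ge K|\fm|^2\log\frac1{|\fm|}.
\end{equation}
Then \eqref{EE} has a unique solution $u\in C([0,\infty);\Sigma)$, and there is $u_+\in L^2$ such that, as $t\to\infty$,
$$\|u(t)\|_{L^\infty}=O(t^{-1}),\qquad \|u(t)-e^{it\Delta}u_+\|_{L^2}=O\big(t^{-1/2}(\log t)^{-2}\big).$$
If moreover $\fm\neq0$, then uniformly in $x$,
\begin{equation}\label{univ}
u(t,x)=-\frac{2i\,e^{i|x|^2/4t}}{t\log t}+O\Big(\frac{\log\log t+(|x|/\sqrt t)^{1/2}}{t(\log t)^2}\Big).
\end{equation}
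\end{thm}

The constants in the last three error terms may depend on $u_0$, but the leading term in \eqref{univ} does not. It is the continuation to imaginary time of the profile found by Gmira and V\'eron \cite{GV} for the heat equation with critical absorption. Negative times are covered by the symmetry $u(t)\mapsto\bar u(-t)$.

\begin{cor}\label{cor}
For every $\varphi\in\Sigma$ there is a finite set $E\subset\R/2\pi\Z$ such that, for $\theta\notin E$ and $0<\e<\e(\varphi,\theta)$, the solution of \eqref{EE} with $u_0=\e e^{i\theta}\varphi$ is global and scatters in $L^2$. If $\int\varphi\ne0$, one can take for $E$ the single phase with $e^{i\theta}\int\varphi<0$.
\end{cor}

The proof shows that, in the time variable $\log t$, the quantity $\ell(u(t))$ follows the vector field
$$P(z)=-\lambda z^2+\mu\bar z^2 .$$
This holds for all $\lambda,\mu$, and it has the following consequences. Write $e^{-i\theta}P(e^{i\theta})=R(\theta)+i\Theta(\theta)$ with $R,\Theta$ real, and let $T_*$ denote the lifespan of $u$ in $\Sigma$.

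\begin{thm}\label{gen}
Let $\varphi\in\Sigma$ with $\ell(\varphi)\ne0$, and let $u$ solve \eqref{E} with $u_0=\e\varphi$. Let $z:[0,\sigma_*)\to\C$ be the maximal solution of $z'=P(z)$, $z(0)=\ell(\varphi)$. Then
\begin{equation}\label{life}
\liminf_{\e\to0+}\e\log T_*\ge\sigma_* .
\end{equation}
Furthermore, let $S=\{\theta_1<\arg z<\theta_2\}$ be a sector. For all small $\e>0$:
\begin{enumerate}
\item[(a)] If $\Theta(\theta_1)>0>\Theta(\theta_2)$, $R<0$ on $[\theta_1,\theta_2]$, and $z$ meets $S$, then $u$ is global and scatters in $L^2$.
\item[(b)] If $\Theta(\theta_1)>0>\Theta(\theta_2)$, $R>0$ on $[\theta_1,\theta_2]$, and $z$ meets $S$, then $\sigma_*<\infty$. There are times $t_\e<T_*$ with $\e\log t_\e\to\sigma_*$ and $t_\e|u(t_\e,0)|\ge c$, where $c>0$ is independent of $\e$.
\item[(c)] If $\Theta(\theta_1)<0<\Theta(\theta_2)$ and $R<0$ on $[\theta_1,\theta_2]$, then there is $\theta=\theta(\e)$ with $e^{i\theta}\ell(\varphi)$ in the closure of $S$ such that the solution with data $\e e^{i\theta}\varphi$ is global and scatters in $L^2$.
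\end{enumerate}
\end{thm}

For the nonlinearity $\bar u^2$ we have $R=\cos3\theta$ and $\Theta=-\sin3\theta$, and the situation is the reverse of Corollary \ref{cor}. Part (c) gives three phases with global solutions. Unless $\ell(\varphi)^3<0$, the argument of $z$ tends to a multiple of $2\pi/3$ and (b) applies. Hence the time scale $\exp(c/\e)$ for the decay estimate of \cite{Li} is optimal.

Theorem \ref{main} makes no assertion about data for which $\fm$ lies in the cusp excluded by \eqref{cusp}. This cusp surrounds the ray on which $z'=-z^2$ blows up. In Theorem \ref{gen}(b) we prove that the solution leaves the perturbative regime, but not that it becomes singular.

Our decomposition of the solution resembles the one with which Bejenaru and Tao \cite{BT} in one dimension, and Bejenaru and De Silva \cite{BD} in two, lowered the threshold for local well-posedness with the nonlinearity $u^2$. When the standard norm fails because an interaction has its output far from the paraboloid, they write the solution as a sum and measure that output in a different norm. In our problem the norm that fails is the second moment of $e^{-it\Delta}u$, see the discussion in \cite{Li}. We isolate the component which is far from the paraboloid and estimate only its amplitude, in a norm where one time derivative counts as two space derivatives, as it does in the space $Y^s$ of \cite{BD}. This component is explicit, as in the normal form method \cite{Sh}.

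Two tools are borrowed. The pseudo-conformal transformation was combined with the resolvent of the harmonic oscillator by Kawamoto, Masaki and Miyazaki \cite{KMM}, at the level of one derivative. The iteration over time scales is a renormalization argument of the type used for parabolic equations by Bricmont, Kupiainen and Lin \cite{BKL}. What makes the iteration close here is that every source term is controlled by $|\ell(u(t))|^2$ and by a contracting norm. In particular it is not necessary to bound the source terms by $(t\|u(t)\|_{L^\infty})^2$, for which no decay is expected.

Section 2 describes the function space and the decomposition, and states the main estimates. These are proved in Sections 3 to 6. The theorems are deduced in Sections 7 and 8.

\section{The function space $W$ and the decomposition of the solution}

We write $\la y\ra=(1+|y|^2)^{1/2}$ and $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. A large number $L\ge16$ will be fixed in Section 4. The constants in $\les$, $\approx$, $O(\cdot)$ and those denoted by $C$ may depend on $\lambda,\mu,L$, but not on the small parameters $\delta_1,\delta_0,\e_0$, which are chosen in this order. Constants denoted by $C_0$ are also independent of $L$.

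We recall the local theory. The space $\Sigma$ embeds in $L^1\cap L^\infty$, its norm controls $\||x|\nabla f\|_2$, and $\|fg\|_\Sigma\les\|f\|_\infty\|g\|_\Sigma+\|f\|_\Sigma\|g\|_\infty$. The group $e^{it\Delta}$ is strongly continuous on $\Sigma$. By the contraction principle, \eqref{E} has a unique maximal solution $u\in C([0,T_*);\Sigma)$, and $T_*<\infty$ is possible only if $\|u(t)\|_\infty$ is unbounded. Uniqueness also holds among bounded solutions in $C_tL^2_x$. The set $\{u_0:T_*>t\}$ is open. On it the map $u_0\mapsto u(t)$ is continuous, and it is holomorphic if $\mu=0$. For fixed $T$ and small $u_0$ we have $u(t)=e^{it\Delta}u_0+O_T(\|u_0\|_\Sigma^2)$ in $\Sigma$ on $[0,T]$. We put $m(t)=\ell(u(t))$. Duhamel's formula at frequency zero gives
\begin{equation}\label{mean}
8\pi i\,m'(t)=\lambda\int u^2\,dx+\mu\int\bar u^2\,dx .
\end{equation}

For $t\ge1$ we use the pseudo-conformal transformation
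\begin{equation}\label{pc}
u(t,x)=t^{-1}e^{i\rho}v(s,y),\qquad s=-\frac1t,\quad y=\frac xt,\quad \rho=\frac{|x|^2}{4t}=\frac{|y|^2}{4|s|}.
\end{equation}
It preserves the $L^2$ norm and maps free solutions to free solutions. With $\cL=i\partial_s+\Delta_y$, the equation becomes
\begin{equation}\label{V}
\cL v=\cN(v,v),\qquad \cN(f,g)=|s|^{-1}\big(\lambda e^{i\rho}fg+\mu e^{-3i\rho}\bar f\bar g\big).
\end{equation}
Both $\rho$ and \eqref{V} are invariant under $v(s,y)\mapsto v(s/L,y/\sqrt L)$. It is therefore enough to work on $I=[-1,-1/L]$ and then to rescale.

Since $\partial_s\rho=|\nabla\rho|^2=\rho/|s|$ and $\Delta\rho=1/|s|$, we have
\begin{align}
e^{-ik\rho}\cL(e^{ik\rho}g)&=\cL g-\frac{k(k+1)\rho}{|s|}\,g+\frac{ik}{|s|}(y\cdot\nabla g+g),\label{id1}\\
e^{-ik\rho}\Delta(e^{ik\rho}g)&=\Delta g-\frac{k^2\rho}{|s|}\,g+\frac{ik}{|s|}(y\cdot\nabla g+g).\label{id2}
\end{align}
Thus, if $g$ varies slowly and $k\ne0,-1$, the space-time frequency of $e^{ik\rho}g$ near the point $y$ has modulation $\approx|y|^2$. The value $k=-1$ corresponds to the nonlinearity $|u|^2$.

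Let $W=C(I;H^2)\cap C^1(I;L^2)$, with the norm
$$\|g\|_W=\sup_{s\in I}\big(\|g(s)\|_{H^2}+\|\partial_sg(s)\|_2\big).$$
We denote by $\cL^{-1}F$ the solution of $\cL r=F$, $r(-1)=0$. Three properties of $W$ will be used.

\smallskip
$\bullet$ \emph{Products.} We have $\|fg\|_W\les\|f\|_W\|g\|_W$. If $p$ is smooth and $p,\partial_sp,\nabla p,\nabla^2p$ are bounded by $A$, then $\|pg\|_W\les A\|g\|_W$. We call such a $p$ a multiplier of size $A$.

\smallskip
$\bullet$ \emph{Linear estimate.} If $h,f\in H^2$ do not depend on $s$, then
\begin{equation}\label{lin}
\|e^{i(s+1)\Delta}h+\cL^{-1}f\|_W\le C_0(\|h\|_{H^2}+\|f\|_{H^2}).
\end{equation}

$\bullet$ \emph{Oscillating sources.} For each integer $k\ne-1$,
\begin{equation}\label{osc}
\|\cL^{-1}(e^{ik\rho}g)\|_W\les_k\|g\|_W .
\end{equation}

The first property holds because $H^2$ is an algebra contained in $L^\infty$, and the second because $|I|\le1$. The third is proved in Section 3.

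The space $W$ alone does not suffice, because rescaling increases the $L^2$ norm. We therefore separate a low frequency part $a(y)$, whose $L^2$ norm will never be used. Its self-interaction produces the term
\begin{equation}\label{B}
B[a](s,y)=-\frac1{1+\rho}\Big(\frac\lambda2e^{i\rho}a^2+\frac\mu6e^{-3i\rho}\bar a^2\Big),
\end{equation}
which lies far from the paraboloid for large $y$. Second derivatives of $B[a]$ have size $|a|^2$, with no gain in $y$, so this term must be kept apart as well.

A pair $(a,h)$ is called \emph{admissible} if $a\in L^2$, $\hat a$ is supported in $\{|\xi|\le1\}$, and $h\in H^2$. It \emph{represents} the function $a+B[a](-1)+h$. We associate with it the quantities
$$Y=Y(a,h)=\|\nabla a\|_4+\|\nabla^2a\|_2+\|h\|_{H^2},\qquad Z=Y+|a(0)|,\qquad G=Y+|a(0)|^2 .$$
One step of the iteration is described by the next proposition.

\begin{prop}\label{step}
There are $L\ge16$ and $\delta_1>0$ with the following property. If $(a,h)$ is admissible and $\|a\|_\infty+Y\le\delta_1$, then \eqref{V} has a solution $v=a+B[a]+r\in W$ with $r(-1)=h$. The function $v(-1/L,\cdot/\sqrt L)$ is represented by an admissible pair $(a',h')$, and
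\begin{gather}
\|r\|_W+\|a'-a(\cdot/\sqrt L)\|_{L^2\cap L^\infty}\les G,\label{s1}\\
Y(a',h')\le\tfrac18Y+C|a(0)|^2.\label{s2}
\end{gather}
Moreover, for $s\in I$ and $j=1,2$,
\begin{gather}
\|v(s)-a\|_{L^2\cap L^\infty}+\|\la y\ra^{-1/2}(v(s)-a(0))\|_\infty\les G,\label{s3}\\
\Big|\frac1{|s|}\int e^{ij\rho}v^j\,dy-\frac{4\pi i}{j}\,a(0)^j\Big|\les Z^{j-1}G.\label{s4}
\end{gather}
\end{prop}

Oscillatory integrals are always defined by inserting $e^{-\nu|y|^2}$ and letting $\nu\to0+$. Iterating Proposition \ref{step}, we reduce \eqref{E} to an ordinary differential equation for $m$.

\begin{prop}\label{red}
There is $\gamma>0$ such that the following holds for all sufficiently small $\delta_0>0$. Let $0<\e\le\delta_0$ and $\|u_0\|_\Sigma\le\e$, and put
$$\eta=\e t^{-\gamma},\qquad Q(t)=\int_1^t|m(t')|^2\frac{dt'}{t'},\qquad T_1=\sup\{t\in[1,T_*):Q(t)\le\delta_0\}.$$
Then either $T_1=\infty$, or $T_1<T_*$ and $Q(T_1)=\delta_0$. For all finite $t\in[1,T_1]$,
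\begin{gather}
|m(t)|+t\|u(t)\|_\infty\les\e+Q(t),\label{r1}\\
|tm'-P(m)|\les|m|^3+\eta|m|+\eta^2,\label{r2}\\
\big|t\,u(t,x)+2im(t)e^{i|x|^2/4t}\big|\les\la x/\sqrt t\ra^{1/2}(\eta+|m(t)|^2).\label{r3}
\end{gather}
If $T_1=\infty$, then there is $u_+\in L^2$ such that for $t\ge1$
\begin{equation}\label{r4}
\|u(t)-e^{it\Delta}u_+\|_2\les t^{-1/2}(\eta+|m(t)|^2).
\end{equation}
\end{prop}

\section{The proof of the estimate \eqref{osc}}

We need one fact about the harmonic oscillator $H=|y|^2-\Delta$.

\begin{lem}\label{harm}
Let $w=H^{-1}(y\cdot\nabla g)$. Then
$$\|w\|_2\les\|g\|_2,\qquad \|y\cdot\nabla w\|_2+\|\Delta w\|_2\les\|g\|_{H^2}.$$
\end{lem}

\begin{proof}
For $j\in\Z$ let $\cH^j$ be the space with norm $\|H^{j/2}f\|_2$. The operators $y_l$ and $\partial_l$ are combinations of creation and annihilation operators, so they map $\cH^j$ to $\cH^{j-1}$. Hence $\|y\cdot\nabla g\|_{\cH^{-2}}\les\|g\|_2$, which is the first bound. Next,
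$$H\partial_lw=\partial_lg+y\cdot\nabla\partial_lg-2y_lw,$$
and the right side has $\cH^{-1}$ norm $\les\|g\|_{H^2}$. Thus $\|\partial_lw\|_{\cH^1}\les\|g\|_{H^2}$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of \eqref{osc}]
Write $F_1\equiv F_2$ if $F_1-F_2$ belongs to $C(I;L^2)$ with norm $\les\|g\|_W$. Eliminating the term $\rho g$ between \eqref{id1} and \eqref{id2}, we find
$$\Delta(e^{ik\rho}g)\equiv\frac k{k+1}\cL(e^{ik\rho}g)+\frac{ik}{(k+1)|s|}e^{ik\rho}\,y\cdot\nabla g .$$
Let $w(s)=H^{-1}(y\cdot\nabla g(s))$. By Lemma \ref{harm}, each of $w$, $\partial_sw$, $y\cdot\nabla w$, $\Delta w$ is $\equiv0$. Since $|y|^2w=y\cdot\nabla g+\Delta w$, the identity \eqref{id1} gives
$$\cL(|s|e^{ik\rho}w)\equiv-\frac{k(k+1)}{4|s|}e^{ik\rho}\,y\cdot\nabla g .$$
Therefore $\Delta(e^{ik\rho}g)\equiv\cL\Phi$, where
$$\Phi=e^{ik\rho}\Big(\frac k{k+1}\,g-\frac{4i|s|}{(k+1)^2}\,w\Big)\equiv0 .$$
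Now let $r=\cL^{-1}(e^{ik\rho}g)$, so that $r\equiv0$. The function $\Delta r-\Phi\in C(I;H^{-2})$ satisfies $\cL(\Delta r-\Phi)\equiv0$ and equals $-\Phi(-1)$ at $s=-1$. By Duhamel's formula, $\Delta r\equiv0$. Finally $i\partial_sr=e^{ik\rho}g-\Delta r\equiv0$.
\end{proof}

\section{The proof of the estimates \eqref{s1} and \eqref{s2}}

Let $(a,h)$ be admissible, and set
$$\delta=\|a\|_\infty+Y\le1,\qquad q=|a(0)|^2+\delta Y\le G .$$
We denote by $S^{-j}$ the class of smooth functions on $I\times\R^2$ which are $O(\la y\ra^{-j})$ together with all their derivatives. The next lemma converts decay in $y$ into a bound in terms of $a(0)$ rather than $\|a\|_\infty$.

\begin{lem}\label{mono}
Let $c$ be a product of two, three or four factors, each equal to $a$ or $\bar a$. For every multi-index $\alpha$,
\begin{equation}\label{pt}
|\partial^\alpha(a-a(0))|\les_\alpha Y\la y\ra^{1/2},\qquad |\partial^\alpha c|\les_\alpha q\la y\ra^{1/2}.
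\end{equation}
For fixed $p_1\in S^{-1}$, $p_2\in S^{-2}$ and $1\le|\beta|\le2$,
\begin{equation}\label{amp}
\|p_2c\|_W+\|p_1\partial^\beta c\|_W\les q .
\end{equation}
\end{lem}

\begin{proof}
For $|\alpha|\ge1$, Bernstein's inequality gives $\|\partial^\alpha a\|_{L^4\cap L^\infty}\les Y$, and hence $\|\partial^\alpha c\|_{L^4\cap L^\infty}\les\delta Y$. Morrey's inequality gives $|a(y)-a(0)|\les Y|y|^{1/2}$. Consequently
$$|c|\le|a|^2\le|a(0)|^2+2\delta|a-a(0)|\les q\la y\ra^{1/2}.$$
This proves \eqref{pt}. The bound \eqref{amp} follows from these estimates, because $\la y\ra^{-3/2}\in L^2$ and $\la y\ra^{-1}\in L^4$.
\end{proof}

\begin{proof}[Proof of \eqref{s1} and \eqref{s2}]
Write $B=B[a]$. The function $v=a+B+r$ solves \eqref{V} if and only if
\begin{equation}\label{req}
\cL r=-\Delta a+F+\cN(2a+2B+r,r),
\end{equation}
where
$$F=\big(\cN(a,a)-\cL B\big)+2\cN(a,B)+\cN(B,B).$$

\noindent\textbf{Step 1.} We show that $\|\cL^{-1}F\|_W\les q$.

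Let $\chi=(1+\rho)^{-1}\in S^{-2}$. Since $\rho\chi=1-\chi$, the identity \eqref{id1} gives
$$e^{-ik\rho}\cL(e^{ik\rho}\chi c)+\frac{k(k+1)}{|s|}c=\frac{k(k+1)}{|s|}\chi c+\cL(\chi c)+\frac{ik}{|s|}(y\cdot\nabla+1)(\chi c).$$
The right side is a sum of terms of the two types in \eqref{amp}. We use this with $(k,c)=(1,a^2)$ and $(-3,\bar a^2)$, for which $k(k+1)$ equals $2$ and $6$. By \eqref{B},
$$\cN(a,a)-\cL B=e^{i\rho}g_1+e^{-3i\rho}g_2,\qquad \|g_1\|_W+\|g_2\|_W\les q .$$
Next, $\cN(a,B)$ is a sum of terms $e^{ik\rho}p_2c$ with $c$ cubic and $k\in\{2,-2,-4,0\}$. None of these values is $-1$. Finally, $e^{ik\rho}\chi$ is a multiplier of size $\les1$ for each fixed $k$, and $B^2$ is a linear combination of terms $(e^{ik\rho}\chi)(\chi c)$ with $c$ quartic. So $\|B^2\|_W\les q$. In all three cases \eqref{osc} and \eqref{amp} give the claim.

\smallskip
\noindent\textbf{Step 2.} Construction of $r$.

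The function $a+B$ is a multiplier of size $\les\delta$. By \eqref{osc}, for $f,g\in W$,
$$\|\cL^{-1}\cN(a+B,g)\|_W\les\delta\|g\|_W,\qquad\|\cL^{-1}\cN(f,g)\|_W\les\|f\|_W\|g\|_W .$$
Also $\|\Delta a\|_{H^2}\le C_0Y$. By \eqref{lin} and Step 1, if $\delta$ is small depending on $L$, the integral form of \eqref{req} with $r(-1)=h$ is a contraction on a ball in $W$ of radius $C_0Y+Cq\les\delta$. Its fixed point satisfies
\begin{equation}\label{rb}
\|r\|_W\le C_0Y+Cq\les G .
\end{equation}
Since $a$ belongs to every $H^N$, we also have $v\in W$.

\smallskip
\noindent\textbf{Step 3.} Rescaling.

Put $\tilde a=a(\cdot/\sqrt L)$ and $\tilde r=r(-1/L,\cdot/\sqrt L)$. By the invariance of $\rho$,
$$v(-1/L,\cdot/\sqrt L)=\tilde a+B[\tilde a](-1)+\tilde r .$$
Let $\Pi$ be a smooth Fourier cutoff to $\{|\xi|\le1\}$ whose symbol equals $1$ near the origin. The function above is represented by the admissible pair
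$$a'=\tilde a+\Pi\tilde r,\qquad h'=(1-\Pi)\tilde r+(B[\tilde a]-B[a'])(-1).$$
We have $\|\Pi\tilde r\|_{H^2}\les\|r\|_W$, which together with \eqref{rb} proves \eqref{s1}. Since $(a')^2-\tilde a^2=(a'+\tilde a)\Pi\tilde r$ and $e^{ik\rho}\chi$ is a multiplier,
$$\|(B[\tilde a]-B[a'])(-1)\|_{H^2}\les\delta\|r\|_W\les q .$$
The dilation $f\mapsto f(\cdot/\sqrt L)$ multiplies $\|\nabla f\|_4$ by $L^{-1/4}$ and $\|\nabla^2f\|_2$ by $L^{-1/2}$. Moreover $\|\nabla f\|_4\le C_0\|f\|_{H^2}$ and $\|(1-\Pi)f\|_{H^2}\le C_0\|\nabla^2f\|_2$. Using \eqref{rb} we obtain
$$Y(a',h')\le C_0L^{-1/4}(Y+\|r\|_W)+Cq\le C_0L^{-1/4}Y+C\delta Y+C|a(0)|^2 .$$
We now fix $L\ge16$ so that $C_0L^{-1/4}\le1/16$, and then take $\delta_1$ so small that Step 2 applies and $C\delta_1\le1/16$. This gives \eqref{s2}.
\end{proof}

\section{The proof of the estimates \eqref{s3} and \eqref{s4}}

We begin with a bound for oscillatory integrals.

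\begin{lem}\label{ibp}
Let $j\ne0$ and $N\ge1$ be fixed integers, and let $s\in I$. Then $\int e^{ij\rho}dy=4\pi i|s|/j$, and
$$\Big|\int e^{ij\rho}g\,dy\Big|\les\sum_{|\alpha|\le N}\|\la y\ra^{-N}\partial^\alpha g\|_1 .$$
\end{lem}

\begin{proof}
The first formula is a Gaussian integral. The operator $\la y\ra^{-2}(1-2i|s|j^{-1}y\cdot\nabla)$ leaves $e^{ij\rho}$ unchanged, and its coefficients belong to $S^{-1}$. We integrate by parts $N$ times with this operator in $\int e^{ij\rho}e^{-\nu|y|^2}g\,dy$. The derivatives of $e^{-\nu|y|^2}$ are bounded uniformly for $0<\nu\le1$, so dominated convergence applies as $\nu\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{s3} and \eqref{s4}]
Let $b=a-a(0)$ and write $B=e^{i\rho}\beta_1+e^{-3i\rho}\beta_2$ as in \eqref{B}. By \eqref{pt}, for $|\alpha|\le4$,
$$|\partial^\alpha b|\les G\la y\ra^{1/2},\qquad|\partial^\alpha a|\les Z\la y\ra^{1/2},\qquad|\partial^\alpha\beta_l|\les G\la y\ra^{-3/2}.$$
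Together with $\|r(s)\|_{H^2}\les G$, these bounds give \eqref{s3}.

For \eqref{s4} with $j=1$ we write
$$e^{i\rho}(v-a(0))=e^{i\rho}b+e^{2i\rho}\beta_1+e^{-2i\rho}\beta_2+e^{i\rho}r .$$
Lemma \ref{ibp}, with $N=4$ for the first three terms and $N=2$ for the last, bounds each integral by $CG$.

For $j=2$ we write
\begin{align*}
e^{2i\rho}(v^2-a(0)^2)={}&e^{2i\rho}(a+a(0))b+2e^{3i\rho}a\beta_1+2e^{-i\rho}a\beta_2\\
&+2e^{2i\rho}ar+e^{2i\rho}(B+r)^2 .
\end{align*}
The first three amplitudes and their derivatives are $O(ZG\la y\ra)$, so Lemma \ref{ibp} with $N=4$ bounds their integrals by $CZG$. With $N=2$, the fourth integral is $\les Z\|\la y\ra^{-3/2}\|_2\|r\|_{H^2}\les ZG$. The last one is at most $\|B+r\|_2^2\les G^2\le ZG$. This proves \eqref{s4} and completes the proof of Proposition \ref{step}.
\end{proof}

\section{The proof of the estimates \eqref{r1}--\eqref{r4}}

In this section we prove Proposition \ref{red}. We may decrease $\delta_1$, since this does not affect the constants in Proposition \ref{step}. Define $\gamma$ by $L^\gamma=2$, and put $J_n=[L^n,L^{n+1}]$ and $m_n=m(L^n)$. On $J_n$ we have $\eta\approx2^{-n}\e$.

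Start from $a_0=0$ and $h_0=v(-1)=e^{-i|y|^2/4}u(1)$, so that $Y(a_0,h_0)\les\e$. Let $Y_n,Z_n,G_n$ be the quantities associated with $(a_n,h_n)$. As long as
\begin{equation}\label{ind}
\|a_n\|_\infty+Y_n\le\delta_1,
\end{equation}
Proposition \ref{step} provides a solution $v_n$ and a new pair $(a_{n+1},h_{n+1})$. By uniqueness and the continuation criterion, $T_*>L^{n+1}$ and
\begin{equation}\label{un}
u(t,x)=t^{-1}e^{i|x|^2/4t}\,v_n\big(-L^n/t,\,L^{n/2}x/t\big),\qquad t\in J_n .
\end{equation}
In Steps 1 and 2 we assume that \eqref{ind} holds for the indices $0,\dots,n$.

\smallskip
\noindent\textbf{Step 1.} The equation for $m$.

Let $t\in J_n$ and $s=-L^n/t$. A change of variables in \eqref{un} gives
$$t^{j-1}\int u^j\,dx=|s|^{-1}\int e^{ij\rho}v_n^j\,dy,\qquad j=1,2 .$$
By \eqref{s4},
\begin{equation}\label{ma}
a_n(0)=-2im(t)+O(G_n),\qquad t\int u^2\,dx=-8\pi i\,m(t)^2+O(Z_nG_n).
\end{equation}
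Since $|a_n(0)|\le\delta_1$ is small, the first relation implies
\begin{equation}\label{ZG}
Z_n\approx Y_n+|m(t)|,\qquad G_n\les Y_n+|m(t)|^2 .
\end{equation}
Inserting the second relation in \eqref{mean}, we obtain
\begin{equation}\label{ode}
tm'=P(m)+O(Z_nG_n).
\end{equation}
In particular $|tm'|\les Z_n^2$, and therefore
\begin{equation}\label{slow}
\big||m(t)|^2-|m_n|^2\big|\les Z_n^3\les\delta_1(Y_n+|m_n|^2).
\end{equation}

\noindent\textbf{Step 2.} The bound for $G_n$.

By \eqref{s2} and \eqref{ZG}, there is a constant $C_1$ with $Y_{n+1}\le\frac14Y_n+C_1|m_n|^2$. If $\delta_1$ is small, this and \eqref{slow} give
$$Y_{n+1}-4C_1|m_{n+1}|^2\le\tfrac12\big(Y_n-4C_1|m_n|^2\big).$$
The same holds for the smaller indices. Hence $Y_n\les\Gamma_n$, where $\Gamma_n=2^{-n}\e+|m_n|^2$. The left side of \eqref{slow} is then at most $\Gamma_n/2$. We conclude that
\begin{equation}\label{Gn}
G_n\les\Gamma_n\les2^{-n}\e+|m(t)|^2\quad\text{for all }t\in J_n,\qquad\Gamma_{n+1}\le2\Gamma_n .
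\end{equation}

\noindent\textbf{Step 3.} Closing the induction.

By \eqref{s1} and \eqref{s2}, $\|a_{j+1}\|_\infty\le\|a_j\|_\infty+CG_j$ and $Y_{j+1}\les G_j$. Integrating \eqref{Gn} against $dt/t$ and summing, we find
\begin{equation}\label{An}
\|a_{n+1}\|_\infty+Y_{n+1}\les\sum_{j\le n}G_j\les\e+Q(L^{n+1}).
\end{equation}
If $L^{n+1}\le T_1$, the last expression is at most $2\delta_0$. Thus, for $\delta_0$ small compared with $\delta_1$, \eqref{ind} holds whenever $L^n\le T_1$. In particular, if $T_1<\infty$, then $T_1<T_*$ and so $Q(T_1)=\delta_0$.

The estimate \eqref{r1} follows from \eqref{un}, \eqref{s3}, \eqref{ZG} and \eqref{An}. By \eqref{ZG} and \eqref{Gn} we have $Z_n\les\eta+|m|$ and $G_n\les\eta+|m|^2$ on $J_n$, so \eqref{ode} gives \eqref{r2}. Since $L^{n/2}|x|/t\le|x|/\sqrt t$ on $J_n$, \eqref{r3} follows from \eqref{s3} and \eqref{ma}.

\smallskip
\noindent\textbf{Step 4.} Scattering.

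Suppose that $T_1=\infty$, and put $\alpha_n=a_n(L^{n/2}\,\cdot)$. By \eqref{s1}, $\|\alpha_{n+1}-\alpha_n\|_2\les L^{-n/2}\Gamma_n$. Since $L\ge16$ and $\Gamma_{n+1}\le2\Gamma_n$, the sequence $\alpha_n$ has a limit $\alpha_\infty$ in $L^2$, and $\|\alpha_\infty-\alpha_n\|_2\les L^{-n/2}\Gamma_n$. For $s\in I$, \eqref{s3} gives
$$\|v_n(s)-e^{is\Delta}a_n\|_2\le\|v_n(s)-a_n\|_2+\|\Delta a_n\|_2\les\Gamma_n .$$
After undoing the rescaling we obtain $\|v(s)-e^{is\Delta}\alpha_\infty\|_2\les L^{-n/2}\Gamma_n$ for $-1/s\in J_n$. Under \eqref{pc}, $e^{is\Delta}\alpha_\infty$ corresponds to a free solution $e^{it\Delta}u_+$. Now \eqref{r4} follows from \eqref{Gn}. \qed

\section{The proof of Theorem \ref{main}}

In the setting of Proposition \ref{red}, we pass to the variable $\tau=\log t$. We write $M(\tau)=m(e^\tau)$, $\eta(\tau)=\e e^{-\gamma\tau}$ and $\tau_1=\log T_1$. The following lemma holds for all $\lambda,\mu$.

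\begin{lem}\label{odel}
Let $\delta_0$ be small and $0\le\tau_0<\tau_1$.
\begin{enumerate}
\item[(i)] Suppose that $|M(\tau_0)|+\eta(\tau_0)\le A$ and $Q(e^{\tau_0})\le\delta_0/2$. If $T\ge1$ and $AT$ is small enough, then $\tau_1>\tau_0+T$, and for $\tau_0\le\tau\le\tau_0+T$,
$$|M(\tau)-M(\tau_0)|+Q(e^\tau)-Q(e^{\tau_0})\les A^2T .$$
\item[(ii)] If $\eta(\tau_0)\le|M(\tau_0)|^2$, then $M\ne0$ and $M'=P(M)+O(|M|^3)$ on $[\tau_0,\tau_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{r1} and \eqref{r2}, $|M|\les\delta_0$ and $|M'|\les|M|^2+\eta^2$ on $[0,\tau_1)$. Part (i) follows by a continuity argument with the hypothesis $|M|\le2A$. For (ii), as long as $\eta\le2|M|^2$, the derivative of $\log(\eta/|M|^2)$ is at most $-\gamma+C\delta_0<0$. So the inequality $\eta\le|M|^2$ persists, and \eqref{r2} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $P(z)=-z^2$. Fix $\psi\in\Sigma$ with $\ell(\psi)=1$. Let $t_0=0$, $t_n=e^n$ for $n\ge1$, and $d_n=\e_0e^{-\gamma n}$. For $\|u_0\|_\Sigma<\e_0$ and $\omega\in\C$ with $|\omega|<2\e_0$, let $f_n(\omega)$ be the value of $m(t_n)$ for the data $u_0+\omega\psi$. Where it is defined, $f_n$ is holomorphic in $(u_0,\omega)$. We apply Proposition \ref{red} to these data with $\e=(1+2\|\psi\|_\Sigma)\e_0$, so that $\eta(n)\approx d_n$. We set $Q(t_0)=0$.

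\smallskip
\noindent\textbf{Step 1.} Construction of $\fm$.

We define holomorphic functions of $u_0$ by
$$\omega_0=-\ell(u_0),\qquad\omega_{n+1}=\omega_n-f_{n+1}(\omega_n),$$
and put $D_n=\{|\omega-\omega_n|<d_n\}$. Since $|\ell(u_0)|\le\|u_0\|_\Sigma$, we have $0\in D_0\subset\{|\omega|<2\e_0\}$. We claim that the discs $D_n$ decrease, and that for $\omega\in D_n$ we have $T_1>t_n$ and
\begin{equation}\label{disc}
\begin{gathered}
|f_n(\omega_n)|\le d_n^2,\qquad|f_n'(\omega)-1|\le C_2\sum_{j<n}d_j,\\
|f_n''(\omega)|\le C_2n,\qquad Q(t_n)\le C_2\sum_{j<n}d_j^2 .
\end{gathered}
\end{equation}
Here $C_2$ is a large constant and $\e_0$ is small depending on $C_2$.

The claim holds for $n=0$, because $f_0=\ell(u_0)+\omega$. Assume it for $n$. Then $|f_n|\le2d_n$ on $D_n$. By Lemma \ref{odel}(i), or by the local theory if $n=0$, for $\omega\in D_n$ we have $T_1>t_{n+1}$ and
\begin{equation}\label{incr}
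|f_{n+1}(\omega)-f_n(\omega)|+Q(t_{n+1})-Q(t_n)\les d_n^2,
\end{equation}
with a constant independent of $C_2$. Hence $|\omega_{n+1}-\omega_n|\les d_n^2$. It follows that $\omega_n\in D_{n+1}\subset D_n$, and that the distance from $D_{n+1}$ to $\partial D_n$ is at least $(1-e^{-\gamma})d_n/2$. Cauchy's estimates applied to \eqref{incr} give the bounds for $f_{n+1}'$ and $f_{n+1}''$. Finally,
$$f_{n+1}(\omega_{n+1})=\int_{\omega_n}^{\omega_{n+1}}(f_{n+1}'-1)\,d\omega=O(C_2\e_0d_n^2),$$
which is at most $d_{n+1}^2$ in modulus. This proves the claim.

The limits $\omega_\infty=\lim\omega_n$ and $\kappa=\lim f_n'(\omega_\infty)$ exist uniformly in $u_0$. We have $\omega_\infty\in D_n$ for every $n$, and
\begin{equation}\label{lim}
|\omega_\infty-\omega_n|+|f_n(\omega_\infty)|\les d_n^2,\qquad|\kappa-f_n'(\omega_\infty)|\les d_n .
\end{equation}
In particular $\kappa=1+O(\e_0)$. We define
$$\fm(u_0)=-\kappa\,\omega_\infty .$$
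This function is bounded and holomorphic. By the local theory, $f_n(\omega)=\ell(u_0)+\omega+O_n(\|u_0\|_\Sigma^2+|\omega|^2)$ near the origin. Thus each $\omega_n$ vanishes at $u_0=0$ with differential $-\ell$, and $\kappa=1$ there. These properties pass to the uniform limit $\omega_\infty$, so $\fm(u_0)=\ell(u_0)+O(\|u_0\|_\Sigma^2)$.

From now on we consider the solution with $\omega=0$. If $\fm=0$, then $0\in D_n$ for all $n$. In this case $T_1=\infty$ and $|m(t)|\les t^{-\gamma}$, and the theorem follows from \eqref{r1} and \eqref{r4}. We therefore assume that $b=|\fm|>0$.

\smallskip
\noindent\textbf{Step 2.} The function $M$ passes close to $\fm$.

Let $n$ be the last index with $0\in D_n$. Then $|\omega_n|<d_n$ and $|\omega_{n+1}|\ge d_{n+1}$. Hence $b\approx d_n$ and $n\les\log(1/b)$. Taylor's formula at $\omega_\infty$, with \eqref{disc}, \eqref{incr} and \eqref{lim}, gives
$$M(n+1)=f_n(0)+O(b^2)=\fm+O(b^2\log(1/b)).$$
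We apply Lemma \ref{odel}(i) from the time $n+1$, with $A=Cb$ and $T=2\gamma^{-1}\log(1/b)$. At $\tau_0=n+1+T<\tau_1$ we obtain
$$M(\tau_0)=\fm+O(b^2\log(1/b)),\qquad\eta(\tau_0)\les b^3,\qquad Q(e^{\tau_0})\les\e_0 .$$
In particular Lemma \ref{odel}(ii) applies at $\tau_0$.

\smallskip
\noindent\textbf{Step 3.} The Riccati equation.

Let $w=1/M$, so that $w'=1+O(1/|w|)$ on $[\tau_0,\tau_1)$. If $K$ is large, \eqref{cusp} gives
$$d:=\dist(w(\tau_0),(-\infty,0])=\frac{\dist(M(\tau_0),(-\infty,0])}{|M(\tau_0)|^2}\ge\frac K4\log\frac1b .$$
Put $p(\tau)=w(\tau_0)+\tau-\tau_0$. For $\tau\ge\tau_0$ we have $|p|\ge\max(d,|\operatorname{Re}p|)$. As long as $|w-p|\le|p|/2$,
\begin{equation}\label{wp}
|w(\tau)-p(\tau)|\les\int_{\tau_0}^\tau\frac{d\tau'}{|p(\tau')|}\les\log\frac1b+\log(2+|p(\tau)|).
\end{equation}
Since $|p|\ge d$, for large $K$ this implies $|w-p|\le|p|/4$. By continuity, \eqref{wp} holds on all of $[\tau_0,\tau_1)$. On this interval,
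$$Q(e^\tau)\les\e_0+\int_{\tau_0}^\infty\frac{d\tau'}{|p(\tau')|^2}\les\e_0+\frac1d .$$
As $b\les\e_0$, we get $Q\le\delta_0/2$ when $\e_0$ is small. Hence $T_1=\infty$. Now \eqref{wp} shows that $1/m(t)=\log t+O(\log\log t)$ as $t\to\infty$. The conclusions of the theorem follow from \eqref{r1}, \eqref{r3} and \eqref{r4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $\zeta\mapsto\fm(\zeta\varphi)$ is holomorphic near $0$ and vanishes at $0$. If it vanishes identically, take $E=\emptyset$. Otherwise it equals $c\zeta^j(1+O(\zeta))$ with $c\ne0$ and $j\ge1$. Let $E$ consist of the $j$ phases for which $ce^{ij\theta}<0$. For $\theta\notin E$ and small $\e$, the distance from $\fm(\e e^{i\theta}\varphi)$ to $(-\infty,0]$ is comparable to its modulus, so \eqref{cusp} holds. If $\ell(\varphi)\ne0$, then $j=1$ and $c=\ell(\varphi)$.
\end{proof}

\section{The proof of Theorem \ref{gen}}

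By homogeneity we may assume that $\|\varphi\|_\Sigma=1$.

\smallskip
\noindent\textbf{Step 1.} Proof of \eqref{life}.

Fix $0<\sigma_0<\sigma_*$ and let $z_\e(\sigma)=\e^{-1}M(\sigma/\e)$. In this step the constants depend on $\sigma_0$ and $\varphi$. As long as $\sigma\le\sigma_0$ and $|z_\e-z|\le1$, we have $Q\les\e$, and \eqref{r2} gives
$$z_\e'=P(z_\e)+O(\e+e^{-\gamma\sigma/\e}),\qquad z_\e(0)=z(0)+O(\e).$$
By Gronwall's inequality, for small $\e$,
\begin{equation}\label{app}
\tau_1>\sigma_0/\e,\qquad M(\sigma_0/\e)=\e z(\sigma_0)+O(\e^2),\qquad Q(e^{\sigma_0/\e})=O(\e).
\end{equation}
This proves \eqref{life}.

\smallskip
\noindent\textbf{Step 2.} Proof of (a) and (b).

Choose $\sigma_0>0$ with $z(\sigma_0)\in S$, and put $\tau_0=\sigma_0/\e$. By \eqref{app}, $M(\tau_0)\in S$ and Lemma \ref{odel}(ii) applies. With $\vartheta=\arg M$, on $[\tau_0,\tau_1)$ we have
\begin{equation}\label{polar}
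|M|'=|M|^2\big(R(\vartheta)+O(\delta_0)\big),\qquad\vartheta'=|M|\big(\Theta(\vartheta)+O(\delta_0)\big).
\end{equation}
We take $\delta_0$ small depending on $S$. Then $M$ cannot leave $S$. Also $|M|'$ has the sign of $R$, and its modulus is at least $c_1|M|^2$, where $c_1=\frac12\min_{[\theta_1,\theta_2]}|R|$. Therefore
\begin{equation}\label{Qb}
Q(e^\tau)\le c_1^{-1}\big||M(\tau)|-|M(\tau_0)|\big|+O(\e).
\end{equation}
In case (a), $|M|$ decreases, so $Q=O(\e)$ and $T_1=\infty$. Scattering follows from \eqref{r4}.

In case (b), $(1/|M|)'\le-c_1$. Hence $\tau_1$ is finite, and
$$\limsup_{\e\to0}\e\tau_1\le\sigma_0+\frac1{c_1|z(\sigma_0)|}.$$
The same reasoning shows that $z$ remains in $S$, that $\sigma_*<\infty$, and that $|z(\sigma)|\to\infty$ as $\sigma\to\sigma_*$. Letting $\sigma_0\to\sigma_*$ and using \eqref{app}, we get $\e\tau_1\to\sigma_*$. Put $t_\e=T_1$. Since $Q(t_\e)=\delta_0$, \eqref{Qb} gives $|m(t_\e)|\ge c_1\delta_0/2$ for small $\e$. By \eqref{r1} and \eqref{r3},
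$$t_\e|u(t_\e,0)|\ge(2-C\delta_0)|m(t_\e)|-C\e\ge c_1\delta_0/4 .$$

\noindent\textbf{Step 3.} Proof of (c).

After rotating $\varphi$ we may assume that $\ell(\varphi)>0$. We consider the data $\e e^{i\theta}\varphi$ with $\theta\in[\theta_1,\theta_2]$. Choose $\theta_1<\theta_1'<\theta_2'<\theta_2$ with $\Theta(\theta_1')<0<\Theta(\theta_2')$, and take $\delta_0$ small depending on these choices. Let $\tau_0=\e^{-1/2}$. By Lemma \ref{odel}(i),
$$M(\tau_0)=\e e^{i\theta}\ell(\varphi)+O(\e^{3/2}),\qquad Q(e^{\tau_0})=O(\e^{3/2}).$$
Thus Lemma \ref{odel}(ii) applies, and \eqref{polar} holds with $\vartheta(\tau_0)=\theta+O(\e^{1/2})$.

Let $U_1$ be the set of $\theta$ for which there is $\tau\in[\tau_0,\tau_1)$ with $\vartheta(\tau)<\theta_1'$ and $\vartheta<\theta_2'$ on $[\tau_0,\tau]$. Let $U_2$ be the set of $\theta$ for which there is $\tau\in[\tau_0,\tau_1)$ with $\vartheta(\tau)>\theta_2'$ and $\vartheta>\theta_1'$ on $[\tau_0,\tau]$. These sets are disjoint, and $\theta_1\in U_1$, $\theta_2\in U_2$. They are relatively open, by continuous dependence and because $Q(e^\tau)<\delta_0$ for $\tau<\tau_1$. By connectedness, some $\theta$ belongs to neither.

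For this $\theta$, the argument $\vartheta$ remains in $(\theta_1',\theta_2')$ on $[\tau_0,\tau_1)$. Indeed, by \eqref{polar} it would cross the first endpoint that it touched. So $|M|$ decreases and \eqref{Qb} holds. As in case (a), $T_1=\infty$ and the solution scatters. \qed

\begin{thebibliography}{99}

\bibitem{BD} I. Bejenaru and D. De Silva, \emph{Low regularity solutions for a 2D quadratic non-linear Schr\"odinger equation}, Trans. Amer. Math. Soc. 360 (2008), 5805--5830.

\bibitem{BT} I. Bejenaru and T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. 233 (2006), 228--259.

\bibitem{BKL} J. Bricmont, A. Kupiainen and G. Lin, \emph{Renormalization group and asymptotics of solutions of nonlinear parabolic equations}, Comm. Pure Appl. Math. 47 (1994), 893--922.

\bibitem{De} J.-M. Delort, \emph{Global solutions for small nonlinear long range perturbations of two dimensional Schr\"odinger equations}, M\'em. Soc. Math. Fr. 91 (2002).

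\bibitem{GMS1} P. Germain, N. Masmoudi and J. Shatah, \emph{Global solutions for 3D quadratic Schr\"odinger equations}, Int. Math. Res. Not. (2009), 414--432.

\bibitem{GMS2} P. Germain, N. Masmoudi and J. Shatah, \emph{Global solutions for 2D quadratic Schr\"odinger equations}, J. Math. Pures Appl. 97 (2012), 505--543.

\bibitem{GV} A. Gmira and L. V\'eron, \emph{Large time behaviour of the solutions of a semilinear parabolic equation in $\R^N$}, J. Differential Equations 53 (1984), 258--276.

\bibitem{HN0} N. Hayashi and P. I. Naumkin, \emph{On the quadratic nonlinear Schr\"odinger equation in three space dimensions}, Int. Math. Res. Not. (2000), 115--132.

\bibitem{HN1} N. Hayashi and P. I. Naumkin, \emph{Large time behavior for the cubic nonlinear Schr\"odinger equation}, Canad. J. Math. 54 (2002), 1065--1085.

\bibitem{HN2} N. Hayashi and P. I. Naumkin, \emph{Logarithmic time decay for the cubic nonlinear Schr\"odinger equations}, Int. Math. Res. Not. (2015), 5604--5643.

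\bibitem{HNST} N. Hayashi, P. I. Naumkin, A. Shimomura and S. Tonegawa, \emph{Modified wave operators for nonlinear Schr\"odinger equations in one and two dimensions}, Electron. J. Differential Equations (2004), No. 62, 1--16.

\bibitem{KMM} M. Kawamoto, S. Masaki and H. Miyazaki, \emph{Global well-posedness and scattering in weighted space for nonlinear Schr\"odinger equations below the Strauss exponent without gauge-invariance}, Math. Ann. 392 (2025), 1051--1097; correction, arXiv:2606.16263.

\bibitem{Li} X. Liu, \emph{Almost global existence for quadratic Schr\"odinger equations in two dimensions}, arXiv:2610.34237.

\bibitem{MTT} K. Moriyama, S. Tonegawa and Y. Tsutsumi, \emph{Wave operators for the nonlinear Schr\"odinger equation with a nonlinearity of low degree in one or two space dimensions}, Commun. Contemp. Math. 5 (2003), 983--996.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

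\bibitem{ST} A. Shimomura and S. Tonegawa, \emph{Long-range scattering for nonlinear Schr\"odinger equations in one and two space dimensions}, Differential Integral Equations 17 (2004), 127--150.

\bibitem{STs} A. Shimomura and Y. Tsutsumi, \emph{Nonexistence of scattering states for some quadratic nonlinear Schr\"odinger equations in two space dimensions}, Differential Integral Equations 19 (2006), 1047--1060.

\end{thebibliography}

\end{document}
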